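\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spin}{\mathrm{Spin}}

\begin{document}

\begin{center}
{\LARGE\bf The Bargmann-Wigner construction\\[2mm]
for infinite spin fields\\[3mm]
with an arbitrary additional variable}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

\begin{abstract}
We determine which additional variables allow a covariant field to carry a given infinite spin representation of the Poincar\'e group. The dimension $D\geq4$, the representation and the manifold of the additional variable are all arbitrary. We prove that a generalized Wigner operator exists if and only if a finite-dimensional condition on a compact stabilizer holds. For any finite set of commuting tensors and spinors, all tempered Wigner operators are obtained from one formula. A single minimal spinor turns out to carry every infinite spin representation in every dimension except $D=9,10$, where we list the representations that it carries. For a vector variable, the known solutions are completed by an infinite series of singular ones.
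\end{abstract}

\noindent PACS: 11.10.-z, 11.30.Cp, 03.65.Pm, 02.20.Qs

\noindent Keywords: infinite spin, generalized Wigner operators, auxiliary variables, higher dimensions

\section{Introduction}

A free particle is specified by a unitary irreducible representation of the Poincar\'e group, whereas field theory works with objects whose Lorentz transformations do not involve the momentum. Passing from the first description to the second is the problem posed by Wigner and Bargmann \cite{Wig,BW}. For massless representations of infinite (continuous) spin, finitely many field components do not suffice. The field is therefore taken to depend on an additional variable $y$, and one needs to know which variables are suitable.

In four dimensions, covariant wave functions of infinite spin were studied in \cite{IM,MSY,ST}. The work closest to ours is that of Buchbinder, Isaev, Podoinitsyn and Fedoruk \cite{BIPF} (see also \cite{BIPF2}). They relate the Wigner wave function to the field by an integral transformation, the generalized Wigner operator, and compute its kernel when $y$ is a vector or a Weyl spinor. In the vector case they recover the non-singular and singular solutions of Schuster and Toro \cite{ST}. They point out that other variables are possible, but do not determine which.

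For $D>4$ an infinite spin representation is labelled by a scale $\mu>0$ and an irreducible representation $\tau$ of the short little group $\Spin(D-3)$ \cite{BKRX}. Formulations with several vector variables were given in \cite{BM,AG}, and formulations with spinor variables in $D=6$ in \cite{BFI}. Recent work includes a spinor-helicity formalism in $D=4$ \cite{BBFS} and twistor models in $D=3,4,6,10$ \cite{BC}. Each of these papers starts from a particular choice of variables.

Here we let $y$ range over an arbitrary smooth manifold with an action of the Lorentz group. Our main result is a necessary and sufficient condition for a generalized Wigner operator to exist, for all $D\geq4$ and all $(\mu,\tau)$. It covers all distributional kernels, however singular, and requires neither transitivity of the action nor a growth condition. In $D=4$ it says that every non-trivially transforming variable carries the bosonic representation. For one minimal spinor it shows that all $\tau$ occur unless $D=9$ or $10$. To our knowledge, neither the criterion nor this list has been obtained before. We also find all tempered kernels when $y$ belongs to a linear representation.

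In mathematical terms the kernels are generalized Whittaker (Bessel) functionals. For irreducible representations of the Lorentz group they were studied in \cite{LOY}, and for oscillator representations in \cite{GZ}. Two of our tools have known antecedents. Fourier integrals over little group orbits were used to build wave functions in \cite{MSY}, and the regularization of such an integral by smoothness of a Fourier transform appears in the theory of Bessel periods \cite{Liu}. The extension property in Theorem \ref{th2} is a constructive counterpart of the exactness of the twisted Jacquet functor, see \cite{dC,LOY}.

The paper is arranged as follows. Section \ref{s2} derives the equations for the kernel. Section \ref{s3} proves the existence criterion, and section \ref{s4} solves the equations for linear variables. Sections \ref{s5} and \ref{s6} treat vectors and spinors. Section \ref{s7} is a summary. Three appendices contain the technical parts of the proofs.

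\section{Infinite spin representations in $D$ dimensions}\label{s2}

\subsection{Stability subgroup of the test momentum}

Let $G$ be the connected group $\Spin(1,D-1)$, with metric $(+,-,\dots,-)$, and put $d=D-2\geq2$. Fix a null test momentum $k$, a null vector $q$ with $k\cdot q=1$, and an orthonormal basis $e_1,\dots,e_d$ transverse to both. We write a vector as
\be
\eta=s\,q+x_ie_i+v\,k,\qquad s=\eta\cdot k,\qquad \eta^2=2sv-|x|^2 .
\ee
Products of vectors of $\R^d$ are Euclidean. The null rotations $n(b)$, $b\in\R^d$, and the boosts $a(\lambda)$, $\lambda>0$, act by
\be\label{nb}
n(b)(s,x,v)=\bigl(s,\;x+sb,\;v+b\cdot x+\tfrac12s|b|^2\bigr),\qquad
a(\lambda)(s,x,v)=(s/\lambda,\,x,\,\lambda v).
\ee
They form subgroups $N$ and $B$ of $G$. Let $M=\Spin(d)$ be the stabilizer of $k$ and $q$. It commutes with $B$, and
\be\label{conj}
m\,n(b)\,m^{-1}=n(mb),\qquad a(\lambda)\,n(b)\,a(\lambda)^{-1}=n(\lambda b).
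\ee
The little group of $k$ is $K=M\ltimes N$. The short little group $S=\Spin(D-3)$ is the stabilizer in $M$ of
\be
t_0=\mu\,e_d\in\R^d,\qquad \mu>0 .
\ee
We put $\Spin(l)=\{\pm1\}$ for $l\leq1$. Haar measures of compact groups have total mass one.

\subsection{Wigner wave functions and generalized Wigner operators}

Let $\tau$ be an irreducible unitary representation of $S$ in $V_\tau$. The infinite spin representation $(\mu,\tau)$ acts on the functions $\Phi:G\to V_\tau$ that satisfy
\be
\Phi\bigl(g\,h\,n(b)\bigr)=e^{it_0\cdot b}\,\tau(h)^{-1}\Phi(g),\qquad h\in S,
\ee
and are square integrable on $G/SN$. The group $G$ acts by left shifts, and the momentum at the point $g$ is $p=gk$. Choose $A_{(p)}\in G$ with $A_{(p)}k=p$. For $D=4$ and trivial $\tau$, the function $\Phi(A_{(p)}m)$ is the wave function $\Phi(p,\varphi)$ of \cite{BIPF}, where $\varphi$ is the angle of the rotation $m$.

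Let $Y$ be a smooth manifold with a smooth action of $G$. We also allow the field to have finitely many components, so that it takes values in a finite-dimensional complex $G$-module $E$. The case of \cite{BIPF} is $E=\C$. On $E$-valued distributions on $Y$ the group acts by
\be
[\pi(g)u](y)=g\,u(g^{-1}y).
\ee
The generators $T_i$ are defined by $\pi(n(b))=1-i\,b\cdot T+\dots$. A covariant field transforms as $\Psi(p,\cdot)\mapsto\pi(g)\Psi(g^{-1}p,\cdot)$.

Following \cite{BIPF}, we look for a field of the form
\be\label{field}
\Psi(p,y)=\int_M dm\;\A(A_{(p)}m;y)\,\Phi(A_{(p)}m).
\ee
Here $\A(g;\cdot)$ is a distribution with values in $\Hom(V_\tau,E)$, and $\A(g;\cdot)\Phi(g)$ depends only on the coset $gSN$. The integral is thus taken over the sphere $A_{(p)}K/SN$ with its invariant measure. Covariance for all $\Phi$ means that $\A(g_0g;\cdot)=\pi(g_0)\A(g;\cdot)$. Hence $\A(g;\cdot)=\pi(g)\A$, where the single distribution $\A=\A(1;\cdot)$ is subject to
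\be\label{ker}
\pi(n(b))\,\A=e^{-it_0\cdot b}\,\A,\qquad \pi(h)\,\A=\A\,\tau(h)\quad(h\in S).
\ee
We call a solution of (\ref{ker}) a \emph{kernel of type} $(\mu,\tau)$. By (\ref{conj}),
\be\label{eig}
\pi(n(b))\,\pi(g)\A=e^{-it(g)\cdot b}\,\pi(g)\A,\qquad
t(g)=mt_0/\lambda\quad\mbox{for } g=m\,a(\lambda).
\ee
In particular, a boost turns a kernel of type $(\mu,\tau)$ into one of type $(\mu/\lambda,\tau)$. So existence does not depend on $\mu$. The quartic Casimir operator $\hat W^2$ reduces to $-T_iT_i$ at $p=k$, and therefore
\be
p^2\,\Psi=0,\qquad \hat W^2\,\Psi=-\mu^2\,\Psi .
\ee

\emph{For every non-zero kernel the map $\Phi\mapsto\Psi$ is injective.} Indeed, let $\phi:M\to V_\tau$ be integrable, with $\phi(mh)=\tau(h)^{-1}\phi(m)$. We claim that
\be\label{inj}
\int_M dm\;\pi(m)\A\,\phi(m)=0\quad\Longrightarrow\quad\phi=0 .
\ee
Apply $\pi(n(b))$ to the integral and pair it with a test density. By (\ref{eig}) the result is the Fourier transform of a measure on the sphere $Mt_0\cong M/S$, so this measure is zero. A countable dense set of test densities gives $\A\,\phi(m)=0$ for almost all $m$. The vectors of $V_\tau$ annihilated by $\A$ form a proper $S$-invariant subspace, which is zero. This proves (\ref{inj}).

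Thus any non-zero kernel realizes exactly the irreducible representation $(\mu,\tau)$ on the fields (\ref{field}). If such a kernel exists with $E=\C$, we say that $Y$ \emph{carries} $\tau$.

\section{Relativistic fields with an arbitrary additional variable}\label{s3}

Denote by $K_y$, $M_y$, $S_y$ the stabilizers of $y\in Y$ in $K$, $M$, $S$. We call $y$ \emph{regular} if $K_y$ and $M_y$ have the same Lie algebra. Let $R$ be any $M$-invariant set of regular points such that
\be\label{dense}
\mbox{the closure of $NR$ contains every point not fixed by $G$.}
\ee
Appendix 1 shows that the set of all regular points has this property.

\begin{theorem}\label{th1}
For any $D\geq4$, any $Y$, $E$ and any $(\mu,\tau)$, a non-zero kernel of type $(\mu,\tau)$ exists if and only if
\be\label{crit}
\Hom_{S_y}(V_\tau,E)\neq0\qquad\mbox{for some } y\in R .
\ee
In particular, $Y$ carries $\tau$ if and only if $V_\tau$ contains a non-zero vector fixed by $S_y$ for some $y\in R$.
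\end{theorem}

We use the following notation in the proof. Choose an irreducible unitary representation $\sigma$ of $M$ whose restriction to $S$ contains $\tau$. By the classical branching rule this restriction is multiplicity free. Let $P$ be the orthogonal projector onto $V_\tau\subset V_\sigma$, and put
\be
P(t)=\sigma(m)\,P\,\sigma(m)^{-1}\qquad\mbox{for } t=|t|\,me_d\neq0 .
\ee
This is well defined because $P$ commutes with $\sigma(S)$. A distribution $u$ with values in $\Hom(V_\sigma,E)$ is called \emph{$\sigma$-covariant} if $\pi(m)u=u\,\sigma(m)$ for all $m\in M$. The average $\int_Mdm\,\pi(m)u\,\sigma(m)^{-1}$ is a continuous projection onto such distributions.

For a smooth $\sigma$-covariant $u$ and a point $y$, the function
\be\label{phi}
\phi_{u,y}(b)=[\pi(n(b))u](y)=n(b)\,u\bigl(n(-b)y\bigr)
\ee
satisfies
\be\label{cov}
\phi(hb)=h\,\phi(b)\,\sigma(h)^{-1},\qquad h\in M_y .
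\ee
Our Fourier convention is $\phi(b)=\int d^dt\,e^{-it\cdot b}\tilde\phi(t)$.

\subsection{Necessity}

A kernel may be supported entirely on non-regular points, so it is not enough to solve (\ref{ker}) at the regular ones. Instead we construct a differential operator that detects $\tau$. If it vanishes on a dense set, it vanishes on all distributions.

On the unit sphere the entries of $P(t)$ span a finite-dimensional rotation invariant space. They are therefore finite sums of spherical harmonics. Hence, for a large integer $r$,
\be
Q(t)=|t|^{2r}\,\bigl[P(t)+P(-t)\bigr]=\sum_{|\alpha|=2r}t^\alpha Q_\alpha
\ee
is a homogeneous polynomial. We take $2r\geq\dim E$ and define
\be
\hat Q\,u=\sum_{|\alpha|=2r}(T^\alpha u)\,Q_\alpha .
\ee

Suppose that (\ref{crit}) fails. We claim that $\hat Qu=0$ for every $\sigma$-covariant distribution $u$.

First let $u$ be smooth, and let $y\in R$. Multiply $\phi_{u,y}$ by a radial cutoff equal to one on a large ball, and call the product $\phi$. Both $\phi$ and $\tilde\phi$ satisfy (\ref{cov}). Let $t\neq0$, choose either sign, and write $\pm t=|t|\,me_d$. The map $\tilde\phi(t)$ intertwines the stabilizer of $t$ in $M_y$. Hence $m^{-1}\tilde\phi(t)\sigma(m)$ intertwines $S_{m^{-1}y}$. Since $m^{-1}y\in R$, this map vanishes on $V_\tau$, which means that $\tilde\phi(t)P(\pm t)=0$. Thus $\tilde\phi\,Q=0$, and on the ball
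\be
[\pi(n(b))\hat Qu](y)=\sum_\alpha\bigl[(i\partial_b)^\alpha\phi(b)\bigr]Q_\alpha=0 .
\ee
The ball is arbitrary, so $\hat Qu$ vanishes on $NR$ and on its closure.

By (\ref{dense}), the complement of this closure is an open set of fixed points. There the $T_i$ act as commuting nilpotent matrices on $E$, and $\hat Qu=0$ because $2r\geq\dim E$. This proves the claim for smooth $u$. By averaging, every $\sigma$-covariant distribution is a limit of smooth $\sigma$-covariant functions, so the claim holds in general.

Now let $\A$ be a kernel of type $(\mu,\tau)$. The distribution
\be
u=\int_Mdm\;\pi(m)\A\;P\,\sigma(m)^{-1}
\ee
is $\sigma$-covariant. The operator $P(-t_0)$ projects onto an irreducible $S$-submodule of $V_\sigma$. As the restriction is multiplicity free, $PP(-t_0)$ equals $P$ or $0$. Equation (\ref{eig}) then gives
\be
\hat Qu=\int_Mdm\;\pi(m)\A\;P\,Q(t_0)\,\sigma(m)^{-1}=c\,\mu^{2r}u,\qquad c\in\{1,2\}.
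\ee
So $u=0$. Applying (\ref{inj}) to $\phi(m)=P\sigma(m)^{-1}w$ with $0\neq w\in V_\tau$, we see that $\A$ must be zero.

\subsection{Sufficiency}

Kernels are produced by the Fourier integral over null rotations,
\be\label{W}
\mathcal W_t(u)=\frac1{(2\pi)^d}\int d^db\;e^{it\cdot b}\,\pi(n(b))\,u,\qquad t\neq0 .
\ee
It need not converge, and is understood as follows. Let $u$ be smooth with compact support, and let $\psi$ be an $E^*$-valued test density. Appendix 2 shows that the Fourier transform of the tempered function $F(b)=\langle\pi(n(b))u,\psi\rangle$ is smooth for $t\neq0$, and that $\psi\mapsto\tilde F(t)$ is a distribution. This distribution is $\mathcal W_t(u)$. Shifting and rotating $b$ gives
\be\label{Wcov}
\pi(n(b))\,\mathcal W_t(u)=e^{-it\cdot b}\,\mathcal W_t(u),\qquad
\pi(m)\,\mathcal W_t(u)=\mathcal W_{mt}(\pi(m)u).
\ee
If $u$ is $\sigma$-covariant, the restriction of $\mathcal W_{\lambda t_0}(u)$ to $V_\tau$ is therefore a kernel of type $(\lambda\mu,\tau)$.

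Suppose that there is no non-zero kernel of type $(\mu,\tau)$, and hence none for any other scale. Then (\ref{Wcov}) gives $\mathcal W_t(u)P(t)=0$ for all $t\neq0$. Let $\psi$ approach a delta function at $y$. The functions $F$ converge pointwise with a common polynomial bound, so they converge as tempered distributions. We obtain
\be\label{van}
\tilde\phi_{u,y}(t)\,P(t)=0\qquad\mbox{on }\R^d\setminus\{0\}
\ee
for every $y$ and every smooth, compactly supported, $\sigma$-covariant $u$.

We show that this is incompatible with (\ref{crit}). Let $y$ be regular, and let $\Theta:V_\tau\to E$ be a non-zero $S_y$-intertwiner. Put
\be
\phi_0(b)=\int_{M_y}dh\;e^{-i(ht_0)\cdot b}\;h\,\Theta P\,\sigma(h)^{-1}.
\ee
This function is smooth and bounded, and it satisfies (\ref{cov}). The matrix $h\Theta P\sigma(h)^{-1}$ is non-zero and depends only on the coset $hS_y$, that is, on the point $ht_0$. Hence $\tilde\phi_0$ is a non-zero measure on the orbit $M_yt_0$, and
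\be\label{nonvan}
\tilde\phi_0(t)\,P(t)=\tilde\phi_0(t)\neq0 .
\ee

Since $y$ is regular, the orbit map $K/M_y\to Y$ is an immersion. It is injective on the compact set $M/M_y$. So for some $\epsilon>0$ it embeds the set of cosets $m\,n(-b)M_y$ with $|b|<2\epsilon$. On the image, define for $\lambda\geq1$
\be
u_\lambda\bigl(m\,n(-b)\,y\bigr)=m\,n(-b)\,\phi_0(\lambda b)\,\sigma(m)^{-1}.
\ee
By (\ref{cov}) this is well defined and $\sigma$-covariant. It is bounded uniformly in $\lambda$. Extend it from the compact part $|b|\leq\epsilon$ to $Y$ by means of a fixed tubular neighbourhood and a fixed cutoff, and then average over $M$. We get smooth, compactly supported, $\sigma$-covariant functions $u_\lambda$, which are still uniformly bounded.

By (\ref{phi}), the functions $b\mapsto\phi_{u_\lambda,y}(b/\lambda)$ have a common polynomial bound and coincide with $\phi_0(b)$ for $|b|\leq\lambda\epsilon$. As $\lambda\to\infty$ they converge to $\phi_0$ as tempered distributions. Each of them satisfies (\ref{van}), because $P(t)$ is homogeneous of degree zero. Hence $\phi_0$ satisfies (\ref{van}), contrary to (\ref{nonvan}). Theorem \ref{th1} is proved.

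\subsection{The four-dimensional case}

Regular points exist exactly when the action of $G$ on $Y$ is non-trivial. So in any dimension, $Y$ carries the trivial $\tau$ if and only if $G$ acts non-trivially. When $Y$ is a point we recover the absence of finite-component fields.

For $D=4$ the group $S=\{\pm1\}$ is the centre of $SL(2,\C)$, and $\tau$ distinguishes integer from half-integer helicities. The points moved by $-1$ form an open $G$-invariant set. If this set is not empty, it contains a regular point by Appendix 1. This settles the question of admissible variables in \cite{BIPF}:

\emph{In four dimensions, $Y$ carries the bosonic infinite spin representation if and only if $SL(2,\C)$ acts non-trivially on $Y$. It carries the fermionic one if and only if $-1$ acts non-trivially.}

\section{Relativistic fields with linear additional variables}\label{s4}

Now let $Y$ be a finite-dimensional real $G$-module with non-trivial action, that is, a finite set of commuting tensors and spinors.

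\subsection{Non-singular solution}

The boost $a(\lambda)$ is diagonalizable on $Y$ with eigenvalues $\lambda^w$. Let $-j<0$ be the lowest weight $w$, and let $y_0$, $y_1$ be the components of $y$ of weights $-j$ and $-j+1$. Write $n(b)=\exp(b_iX_i)$. By (\ref{conj}) each $X_i$ raises the weight by one, so $n(b)$ acts as
\be
y_0\mapsto y_0,\qquad y_1\mapsto y_1+b_iX_iy_0 .
\ee
For $b\neq0$, the operator $b_iX_i$ is the raising operator of a subalgebra $\mathfrak{so}(1,2)$ whose Cartan generator is the boost. It is therefore injective on vectors of weight $-j$. Fix an $M$-invariant scalar product on $Y$. Then the matrix $\Gamma_{il}=\langle X_iy_0,X_ly_0\rangle$ is invertible on the set $U=\{y:\,y_0\neq0\}$, which is open, dense and $MBN$-invariant. On $U$ put
\be\label{beta}
\beta_i(y)=(\Gamma^{-1})_{il}\,\langle X_ly_0,y_1\rangle,\qquad
\Sigma=\{y\in U:\ \beta(y)=0\}.
\ee
We have $\beta(n(b)y)=\beta(y)+b$ and $\beta(my)=m\beta(y)$. Hence $(b,z)\mapsto n(b)z$ is a diffeomorphism $\R^d\times\Sigma\to U$, and $K_z=M_z$ for $z\in\Sigma$. So \emph{Theorem \ref{th1} applies with $R=\Sigma$}.

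In these coordinates the first equation of (\ref{ker}) fixes the dependence on $b$. The general solution on $U$ is
\be\label{ns}
\A(y)=e^{i\mu\beta_d(y)}\;n(\beta(y))\;f\bigl(n(-\beta(y))\,y\bigr),
\ee
where $f$ is any distribution on $\Sigma$ with $f(hz)=h\,f(z)\,\tau(h)^{-1}$ for $h\in S$.

\subsection{General solution}

Formula (\ref{ns}) gives no information at $y_0=0$. To include this set we construct a projector onto the kernels.

Normalize the Haar measure of $MB$ so that its image under the map $g\mapsto t(g)$ of (\ref{eig}) is $d^dt/|t|^d$. Fix $\chi\in C_c^\infty(MB)$ such that
\be\label{chi}
\chi(h)=\mu^d\,\dim V_\tau\;\mathrm{tr}\,\tau(h^{-1}),\qquad h\in S .
\ee
For a tempered distribution $u$ on $Y$ with values in $\Hom(V_\tau,E)$, define
\be\label{Pi}
u_\chi=\int_{MB}dg\;\chi(g)\,\pi(g)u,\qquad
\Pi u=\int_Sdh\;\pi(h)\,\mathcal W_{t_0}(u_\chi)\,\tau(h)^{-1}.
\ee
Appendix 2 shows that $\mathcal W_{t_0}(u_\chi)$ exists and is tempered. By (\ref{Wcov}) and the average over $S$, the distribution $\Pi u$ is a kernel.

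Suppose that $u$ already satisfies (\ref{ker}) on an open $MBN$-invariant set $O$, and let $\psi$ be supported in $O$. Choose $g_t\in MB$ with $t(g_t)=t$. Then (\ref{eig}) gives
\be
\langle\pi(n(b))u_\chi,\psi\rangle=\int\frac{d^dt}{|t|^d}\;e^{-it\cdot b}
\int_Sdh\;\chi(g_th)\,\langle\pi(g_th)u,\psi\rangle .
\ee
Evaluate the Fourier transform at $t_0$, where we may take $g_{t_0}=1$. By (\ref{chi}) and Schur orthogonality, on $O$ we have
\be
\mathcal W_{t_0}(u_\chi)=\mu^{-d}\;u\int_Sdh\;\chi(h)\,\tau(h)=u .
\ee
So $\Pi u=u$ on $O$. Taking $O=Y$ and $O=U$ proves the following.

\begin{theorem}\label{th2}
The operator $\Pi$ projects the tempered distributions onto the tempered kernels of type $(\mu,\tau)$. If a solution (\ref{ns}) has any tempered extension $u$ to $Y$, then $\Pi u$ is an extension that satisfies (\ref{ker}) everywhere. The tempered kernels supported on $y_0=0$ are exactly the distributions $\Pi u$ with $u$ supported there.
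\end{theorem}

\section{Relativistic fields with additional vector variables}\label{s5}

In this section and the next, $E=\C$.

\subsection{Representations that occur}

For $\ell$ vectors $\eta_a=(s_a,x_a,v_a)$, formula (\ref{beta}) gives $\beta=\sum_as_ax_a/\sum_as_a^2$. On $\Sigma$ the $x_a$ are linearly dependent. On the other hand, $x_1,\dots,x_{\ell-1}$ can be prescribed freely by taking $x_\ell=0$ and $s=(0,\dots,0,1)$. So every $S_y$, $y\in\Sigma$, contains a conjugate of $\Spin(D-2-\ell)$, and some $S_y$ equals this group. Theorem \ref{th1} and the branching rule for orthogonal groups give:

\emph{A set of $\ell$ vectors carries $\tau$ if and only if $\tau$ is a tensor representation whose Young diagram has at most $\ell-1$ rows.}

The ``if'' part agrees with the formulations of \cite{BM,AG}. The ``only if'' part shows that singular kernels cannot reduce the number of vectors.

By contrast, \emph{one antisymmetric tensor of rank two carries every tensor representation $\tau$}. Its weight components are $y_0\in\R^d$, $y_1\in\R\oplus\Lambda^2\R^d$ and $y_2\in\R^d$. Take $y_0=e_d$ and a generic $y_1\in\Lambda^2\R^{d-1}$. Such a point lies in $\Sigma$, and these two components are stabilized by a maximal torus of $S$. A generic $y_2$ reduces the stabilizer to $\{\pm1\}$.

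\subsection{Singular solutions}

For one vector $\tau$ must be trivial, and (\ref{ns}) is the known solution
\be\label{nsv}
\A=e^{i\mu x_d/s}\,f(s,\eta^2).
\ee
Theorem \ref{th2} extends it across $s=0$. It remains to find the tempered kernels supported on $s=0$. By (\ref{nb}), the first equation of (\ref{ker}) reads
\be\label{veq}
\Bigl(s\frac{\partial}{\partial x_i}+x_i\frac{\partial}{\partial v}\Bigr)\A=i\mu\,\delta_{id}\,\A .
\ee
Such a kernel is a finite sum $\A=\sum_{l\leq L}\delta^{(l)}(s)\,a_l(x,v)$. The coefficient of $\delta^{(L)}(s)$ in (\ref{veq}) gives $x_i\partial_va_L=i\mu\delta_{id}\,a_L$. For $i<d$ it follows that $i\mu\,x_ia_L=x_dx_i\partial_va_L=0$. With $x'=(x_1,\dots,x_{d-1})$ we get
\be\label{ceq}
a_L=\delta(x')\,c(x_d,v),\qquad x_d\,\partial_vc=i\mu\,c .
\ee

For $x_d\neq0$ this means $c=e^{i\mu v/x_d}f(x_d)$. Since $c=(i\mu)^{-l}x_d^l\,\partial_v^lc$ for every $l$, no non-zero solution is supported on $x_d=0$. So $f$ determines $c$.

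The functions $f$ that occur are the restrictions to $x_d\neq0$ of tempered distributions. Indeed, for a Schwartz function $\psi$ the integral $\int dv\,e^{i\mu v/x_d}\psi(x_d,v)$ is a Schwartz function of $x_d$ that is flat at zero. Pairing it with a tempered $f$ defines a tempered solution $c$. Conversely, $\langle f,\psi\rangle=\langle c,\psi(x_d)\,e^{-i\mu v/x_d}\theta(v)\rangle$ for $\psi\in C_c^\infty(\R\setminus0)$ and a fixed $\theta\in C_c^\infty(\R)$ of integral one. By Taylor's formula at $x_d=0$ this is bounded by a Schwartz norm of $\psi$, so $f$ extends by the Hahn-Banach theorem.

For each such $c$, the product $\delta(s)\delta(x')\,c$ is a kernel. The Lorentz invariant operator $\Box_\eta=2\partial_s\partial_v-\partial_x^2$ maps kernels to kernels, and
\be
\Box_\eta^L\bigl[\delta(s)\delta(x')\,c\bigr]=\delta^{(L)}(s)\,\delta(x')\,(2\partial_v)^Lc
+\mbox{lower derivatives of }\delta(s).
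\ee
On the tempered solutions of (\ref{ceq}) the operator $\partial_v$ is invertible, with inverse $x_d/(i\mu)$. So the leading term of $\A$ can be subtracted in exactly one way. Induction on $L$ gives the general singular solution.

\begin{theorem}\label{th3}
For one vector variable, the tempered kernels supported on $\eta\cdot k=0$ are exactly the finite sums
\be\label{tower}
\A=\sum_{l=0}^L\Box_\eta^{\,l}\Bigl[\delta(s)\,\delta(x')\,e^{i\mu v/x_d}f_l(x_d)\Bigr]
\ee
with tempered $f_l$. The $f_l$ are uniquely determined on $x_d\neq0$.
\end{theorem}

For $D=4$ the term $l=0$ is the singular solution of \cite{ST,BIPF}. The ansatz $\A\propto\delta(s)$ used in \cite{BIPF} excludes the terms with $l\geq1$. If the term $l=L$ is non-zero, then $s^{L+1}\A=0$ while $s^L\A$ is a non-zero kernel. So the non-zero fields satisfy
\be
(\eta\cdot p)^{L+1}\,\Psi=0,\qquad(\eta\cdot p)^{L}\,\Psi\neq0
\ee
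in place of the Bargmann-Wigner constraint $(\eta\cdot p)\Psi=0$.

\section{Relativistic fields with an additional spinor variable}\label{s6}

Let $Y$ be a minimal spinor, that is, an irreducible real module of the even Clifford algebra of $\R^{1,D-1}$. Put $\nu=D-3$. Let $\Delta$ be an irreducible real module of the algebra generated by anticommuting $J_1,\dots,J_\nu$ with $J_i^2=-1$, represented by antisymmetric matrices. Then $Y=\Delta\oplus\Delta$, and the matrices $\gamma_0\gamma_1,\dots,\gamma_0\gamma_{D-1}$ can be taken as
\be
\begin{pmatrix}0&-J_i\\J_i&0\end{pmatrix}\quad(i\leq\nu),\qquad
\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\begin{pmatrix}-1&0\\0&1\end{pmatrix}.
\ee
Write $y=(\xi,\zeta)$. The group $S=\Spin(\nu)$ acts on both components by its spin representation in $\Delta$. After a rescaling of $\zeta$,
\be
n(b)(\xi,\zeta)=\Bigl(\xi,\;\zeta+b_d\,\xi+\sum_{i\leq\nu}b_iJ_i\xi\Bigr).
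\ee
The vectors $\xi,J_1\xi,\dots,J_\nu\xi$ are orthogonal and of equal length. Hence
\be\label{Sig}
\Sigma=\{(\xi,\zeta):\ \xi\neq0,\ \ \zeta\perp\xi,J_1\xi,\dots,J_\nu\xi\},
\ee
and (\ref{ns}) becomes
\be\label{sp}
\A(\xi,\zeta)=\exp\Bigl\{i\mu\,\frac{\langle\xi,\zeta\rangle}{\langle\xi,\xi\rangle}\Bigr\}\,f(\xi,\zeta_\perp).
\ee
Here $\zeta_\perp$ is the part of $\zeta$ orthogonal to $\xi$ and to all $J_i\xi$. For $D=4$ we have $\Delta=\C$ and $\zeta_\perp=0$, and the phase is $\mu\,\mathrm{Re}(\zeta/\xi)$. Up to conventions, this is the spinor kernel of \cite{BIPF}.

There are no singular kernels. Indeed, $T_d=-i\langle\xi,\partial/\partial\zeta\rangle$. On a bounded set, a high power of this operator annihilates any given distribution supported on $\xi=0$, whereas $T_d\A=\mu\A$. So every kernel is determined by the function $f$ in (\ref{sp}).

To find the representations that occur, we need the groups $S_y$ for $y\in\Sigma$. Appendix 3 shows that the following stabilizers are attained:
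\be\label{tab}
\begin{array}{c|ccccccc}
D&4,5,6,7&8&9&10&11&12&\geq13\\ \hline
S_y&1&Sp(1)&SU(3)&G_2&SU(3)&SU(3)&1
\end{array}
\ee
It also shows that for $D=9,10$ all stabilizers are conjugate to the listed one, and that for $D=8,11,12$ the listed group fixes a non-zero vector in every fundamental representation of $S$.

If a subgroup fixes non-zero vectors in two irreducible representations, it also fixes one in the representation whose highest weight is the sum of theirs. To see this, use the Borel-Weil theorem to view the two vectors as holomorphic sections over the flag manifold. Their product is invariant, and it is non-zero because the flag manifold is connected. Hence for $D=8,11,12$ every $\tau$ has an $S_y$-fixed vector.

For $D=9,10$ the representations with a fixed vector are those occurring in functions on $S^7=SU(4)/SU(3)=\Spin(7)/G_2$. Their highest weights are generated by $[1,0,0]$ and $[0,0,1]$ for $SU(4)$, and by the spinor weight $[0,0,1]$ for $\Spin(7)$ \cite{Kr}. Theorem \ref{th1} now gives the complete list.

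\begin{theorem}\label{th4}
For $D\geq4$, $D\neq9,10$, one commuting minimal spinor carries every infinite spin representation, bosonic or fermionic and of any symmetry type. For $D=9$ it carries exactly the representations $\tau$ of $\Spin(6)=SU(4)$ with Dynkin labels $[a,0,b]$. For $D=10$ it carries exactly the representations of $\Spin(7)$ with Dynkin labels $[0,0,a]$. Here $a,b=0,1,2,\dots$.
\end{theorem}

For example, in $D=10$ one again has $\zeta_\perp=0$, and a kernel of type $[0,0,a]$ is given by (\ref{sp}) with $f=\xi^{\otimes a}-\mbox{traces}$. The vector representation of $\Spin(7)$ admits no kernel at all.

Two spinors suffice in the exceptional dimensions. For $\zeta_1=\zeta_2=0$ and generic $\xi_1,\xi_2$, the stabilizer is $SU(2)\subset SU(4)$ or $SU(3)\subset\Spin(7)$. The first fixes vectors in $\mathbf4$, $\mathbf6$, $\bar{\mathbf4}$, and the second in $\mathbf7$, $\mathbf{21}$, $\mathbf8$. These are all the fundamental representations.

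\section{Conclusion}\label{s7}

We have extended the construction of \cite{BIPF} from two variables in four dimensions to every smooth additional variable, every $D\geq4$ and every infinite spin representation. Whether a generalized Wigner operator exists is decided by the finite-dimensional condition (\ref{crit}), and every non-zero operator is injective. For linear variables, all tempered kernels are given by (\ref{Pi}). For one vector they consist of the extensions of (\ref{nsv}) together with the series (\ref{tower}). For one minimal spinor they are determined by (\ref{sp}), and all representations occur unless $D=9$ or $10$.

These results concern covariance and the particle content of free fields. We have not considered Lagrangians, localization or interactions. Theorem \ref{th4} suggests looking for actions in which one spinor describes all symmetry types at once. It also shows that in nine and ten dimensions a description of the form (\ref{field}) then needs a further variable or field index.

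\section*{Appendix 1: Density of regular points}

We use the theorem of Di Scala and Olmos \cite{DO}: a connected Lie subgroup of $SO(1,D-1)$, not necessarily closed, that acts irreducibly on $\R^{1,D-1}$ is the whole identity component.

Let $y$ be a point not fixed by $G$. The Lie algebra $\mathfrak h$ of its stabilizer is proper, so it preserves a proper non-zero subspace $Z\subset\R^{1,D-1}$. If $Z$ is degenerate, replace it by the null line $Z\cap Z^\perp$. Otherwise, replacing $Z$ by $Z^\perp$ if necessary, we may assume that $Z$ contains a time-like vector. An open piece of the light cone spans $\R^{1,D-1}$. So after moving $y$ by an element of $G$ arbitrarily close to the identity, we have $k\notin Z$.

The Lie algebra of $K_y$ then annihilates a vector $w$ with $w\cdot k\neq0$:
\begin{itemize}
\item If $Z$ is a null line, let $w$ span it. Then $w\cdot k\neq0$. An element $X$ of this Lie algebra satisfies $Xw=cw$ and $Xk=0$, and invariance of $w\cdot k$ gives $c=0$.
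\item In the other case, let $w$ be the orthogonal projection of $k$ onto $Z$. The projection commutes with $\mathfrak h$, so $Xw=0$. Also $w\cdot k=w^2=-(k-w)^2>0$.
\end{itemize}
By (\ref{nb}), some $n(b)$ brings $w$ into the plane of $k$ and $q$. The Lie algebra of $K_{n(b)y}$ annihilates both $k$ and $q$, so $n(b)y$ is regular. This proves (\ref{dense}) for the set of all regular points, which is clearly $M$-invariant.

\section*{Appendix 2: The Fourier integral over null rotations}
\def\theequation{A.\arabic{equation}}
\setcounter{equation}{0}

Let $F_{u,\psi}(b)=\langle\pi(n(b))u,\psi\rangle$. We need two cases:
\begin{description}
\item[(i)] $Y$ is arbitrary, and $u$, $\psi$ are smooth with compact support;
\item[(ii)] $Y$ is linear, $u=(u_0)_\chi$ with $u_0$ tempered, and $\psi$ is a Schwartz density.
\end{description}
Let $u'$ be obtained from $u$ by applying any number of generators of $MB$. Then
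\be\label{bd}
|F_{u',\psi}(b)|\leq C_{u'}\,\|\psi\|\,(1+|b|)^\kappa,
\ee
where the norm and the exponent $\kappa$ do not depend on $u'$. In case (i) we take the $L^1$ norm, since $u'$ is bounded and $n(b)$ acts polynomially on $E$. In case (ii) the generators only differentiate $\chi$. So all the $u'$ are continuous in one and the same Schwartz norm, and $n(b)$ increases this norm by at most a polynomial factor.

By (\ref{conj}), dilating or rotating $b$ amounts to acting on $u$ and $\psi$ by an element of $MB$. Let $\mathcal X$ be any product of the vector fields $b\cdot\partial_b$ and $b_i\partial_{b_l}-b_l\partial_{b_i}$. Then $\mathcal XF_{u,\psi}$ is a finite sum of functions $F_{u',\psi'}$, with $\psi'$ obtained from $\psi$ by generators of $MB$. By (\ref{bd}) its Fourier transform lies in the Sobolev space $H^{-\kappa-d}(\R^d)$, whose index does not depend on $\mathcal X$.

The Fourier transform turns these vector fields into $-t\cdot\partial_t-d$ and the rotations of $t$. For $t\neq0$, every $\partial/\partial t_i$ is a combination of the Euler field and the rotations with smooth coefficients. Hence all derivatives of $\tilde F_{u,\psi}$ lie in $H^{-\kappa-d}_{\rm loc}(\R^d\setminus0)$. By the Sobolev embedding theorem $\tilde F_{u,\psi}$ is smooth for $t\neq0$, and its value at $t$ is bounded by a finite sum of norms $\|\psi'\|$. Therefore $\mathcal W_t(u)$ is a distribution, and in case (ii) it is tempered.

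\section*{Appendix 3: Stabilizers for a spinor variable}
\def\theequation{B.\arabic{equation}}
\setcounter{equation}{0}

We use the table of Clifford modules and the classical transitive actions on spheres \cite{Har}:
\[
S^6=\frac{G_2}{SU(3)},\qquad
S^7=\frac{Sp(2)}{Sp(1)}=\frac{SU(4)}{SU(3)}=\frac{\Spin(7)}{G_2},\qquad
S^{15}=\frac{\Spin(9)}{\Spin(7)} .
\]
Recall that $\nu=D-3$ and that $\Sigma$ is given by (\ref{Sig}). We take $\zeta=0$ unless stated otherwise.
\begin{itemize}
\item $\nu=1,2,3$. The groups $\{\pm1\}$, $U(1)$, $Sp(1)$ act freely on $\Delta\setminus0$.

\item $\nu=4$. The group $Sp(1)\times Sp(1)$ acts on $\Delta=\mathbb H\oplus\mathbb H$. A vector with both components non-zero has trivial stabilizer.

\item $\nu=5$. Here $\Delta=\mathbb H^2$, and $\xi$ has stabilizer $Sp(1)$. This group fixes a vector in $\mathbf4$. It lies in $\Spin(4)$, so it also fixes one in $\mathbf5$.

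\item $\nu=6$. Here $\Delta=\C^4$, and every $\xi\neq0$ has stabilizer $SU(3)$. The allowed $\zeta$ form a real line, on which this connected compact group acts trivially. So $S_y$ is conjugate to $SU(3)$ for all $y\in\Sigma$.

\item $\nu=7$. Here $\Delta=\R^8$, and $\zeta=0$ is forced. So $S_y$ is conjugate to $G_2$ for all $y\in\Sigma$.

\item $\nu=8$. Here $\Delta=\mathbf8_s\oplus\mathbf8_c$. If both components of $\xi$ are non-zero, its stabilizer is $G_2$, under which each of the three eight-dimensional representations is $\mathbf1\oplus\mathbf7$. The span of $\xi$ and the $J_i\xi$ is $\mathbf1\oplus\mathbf1\oplus\mathbf7$, so the allowed $\zeta$ form a $\mathbf7$. For $\zeta\neq0$ we get $S_y=SU(3)$. This group fixes two independent vectors in each of $\mathbf8_v$, $\mathbf8_s$, $\mathbf8_c$, and hence a vector in $\mathbf{28}=\Lambda^2\mathbf8_v$.

\item $\nu=9$. Here $\Delta=\mathbf{16}\oplus\mathbf{16}$. A non-zero first component of $\xi$ has stabilizer $\Spin(7)$, under which $\mathbf{16}=\mathbf1\oplus\mathbf7\oplus\mathbf8$ and $\mathbf9=\mathbf1\oplus\mathbf8$. A second component with non-zero parts in $\mathbf8$ and $\mathbf7$ reduces this group to $G_2$ and then to $SU(3)$. The latter fixes a spinor and three independent vectors of $\R^9$. So it fixes vectors in $\mathbf{16}$, $\R^9$, $\Lambda^2\R^9$ and $\Lambda^3\R^9$.
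\end{itemize}

For $\nu\geq10$ we count dimensions. For $1\neq h\in S$, the fixed subspace $\Delta^h$ has dimension at most $\frac12\dim\Delta$. This is clear for $h=-1$. Otherwise choose $e\in\R^\nu$ with $he\neq e$, and let $J(e)$ be the corresponding linear combination of the $J_i$. If $\xi$ and $J(e)\xi$ both lie in $\Delta^h$, then $J(he-e)\xi=0$, so $\xi=0$. Thus $\Delta^h$ and $J(e)\Delta^h$ intersect trivially, which gives the bound.

The conjugacy class of $h$ has dimension at most $\frac12\nu(\nu-1)-\lfloor\nu/2\rfloor$. The points of $\Delta\oplus\Delta$ fixed by some conjugate of $h$ are the smooth image of a vector bundle over this class, with fibre $\Delta^h\oplus\Delta^h$ of dimension at most $\dim\Delta$. Since $\dim\Sigma=2\dim\Delta-\nu-1$, this image meets $\Sigma$ in a set of measure zero provided that
\be\label{ineq}
\dim\Delta>\tfrac12\nu(\nu+1)+1-\lfloor\nu/2\rfloor .
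\ee
For $\nu=10,11$ the left side is $64$, and the right side is $51$ and $62$. For $12\leq\nu\leq15$ the left side is $128$, and the right side is at most $114$. For $\nu\geq16$ the inequality follows from $\dim\Delta\geq2^{\lfloor\nu/2\rfloor}$.

Every non-trivial closed subgroup of $S$ contains a non-trivial element of finite order, and such elements form countably many conjugacy classes. Hence $S_y$ is trivial for almost all $y\in\Sigma$. This completes the table (\ref{tab}).

\end{document}
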